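\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}

\newcommand{\Sph}{\mathbb{S}^3}
\newcommand{\Euc}{\mathbb{E}^3}
\newcommand{\Hyp}{\mathbb{H}^3}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\ind}[1]{\langle #1\rangle}

\title{The Regge symmetry is a scissors congruence\\ in all three classical geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Regge symmetric spherical tetrahedra are scissors congruent, answering a question of Mohanty and of Akopyan and Izmestiev. The proof is a single construction, valid in spherical, Euclidean and hyperbolic space, that relates two copies of a tetrahedron to two copies of its Regge image by moving a bounded number of compact pieces. In Euclidean space it gives a constructive proof that does not use Sydler's theorem.
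\end{abstract}

\section{Introduction}\label{s:intro}

A Regge symmetry keeps two opposite edges of a tetrahedron and changes the other four by a linear rule. Throughout, $X$ is one of the spaces $\Sph$, $\Euc$, $\Hyp$, of curvature $\kappa=1,0,-1$, and tetrahedra are compact and nondegenerate.

\begin{defn}\label{d:regge}
Let $T=(F,F',K,K')$ be a tetrahedron in $X$ with edge lengths
\[
x=|FF'|,\quad y=|KK'|,\quad a=|FK|,\quad b=|F'K|,\quad c=|F'K'|,\quad d=|FK'|,
\]
and let $s=(a+b+c+d)/2$. Its \emph{Regge image} $R(T)$ is the tetrahedron whose corresponding edges have lengths $x$, $y$, $s-a$, $s-b$, $s-c$, $s-d$. The \emph{Regge symmetries} are the compositions of $R$ with relabelings of the vertices.
\end{defn}

These transformations were found as symmetries of the $6j$-symbol, and Ponzano and Regge \cite{PR} noticed that they preserve Euclidean volume. Roberts \cite{Roberts} showed that they also preserve the Dehn invariant, and concluded from Sydler's theorem \cite{Sydler} that $T$ and $R(T)$ are scissors congruent in $\Euc$. No analogue of Sydler's theorem is known in the curved spaces. Mohanty \cite{Mohanty} nevertheless proved the scissors congruence in $\Hyp$, by dissecting two copies of $T$ with the help of ideal polyhedra and then dividing by two. Doyle and Leibon \cite{DL} extended her result to a larger group acting on generalized hyperbolic tetrahedra. Both constructions depend on points at infinity, and Mohanty ended her paper with two problems: to settle the spherical case, and to find a constructive proof in the Euclidean case. The metric side of the symmetry has since been understood in all three geometries \cite{TW,AI,Rudenko}, and the same two problems were posed again by Akopyan and Izmestiev \cite{AI}.

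In this paper we solve both. We show that in each of the three spaces, and for every tetrahedron $T$, the indicator functions of $T$ and $R(T)$ satisfy an identity
\[
2\chi_T-2\chi_{R(T)}=\sum_{i=1}^{N}\bigl(\chi_{\Omega_i}-\chi_{\Omega_i'}\bigr)
\]
almost everywhere. Here $\Omega_i$ and $\Omega_i'$ are explicit congruent compact convex polyhedra, and $N$ is an absolute constant (Theorem~\ref{t:main}). It follows that $T$ and $R(T)$ are scissors congruent (Corollary~\ref{c:half}). The division by two in this last step is elementary in $\Euc$. In $\Sph$ and $\Hyp$ it rests, as it does in \cite{Mohanty}, on the unique divisibility of the scissors congruence group.

\subsection{Outline of the argument}

In \S\ref{s:warm} we obtain two relations from the boundary of a four-dimensional cross-polytope mapped into $X$. One concerns a pair of mutually inscribed tetrahedra. The other says that four tetrahedra with matching edges and dihedral angles cancel, after doubling, provided that they fit onto the faces of a fifth tetrahedron.

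In \S\ref{s:construction} we choose a point in each face plane of $T$, so that the four points span a tetrahedron mutually inscribed with $T$. We do the same for $R(T)$. We then line up copies of $T$ and $R(T)$ along their edges, which produces two more mutually inscribed pairs. The one substantial computation of the paper, an inequality, shows that the fifth tetrahedron exists. In \S\ref{s:proof} we add the relations given by the four pairs. All that survives is the difference of $T$ and $R(T)$, together with four tetrahedra to which the second relation applies.

\section{Warm-up: two relations from the cross-polytope}\label{s:warm}

Give $\mathbb{R}^4$ the form $u\cdot v=u_0v_0+\kappa(u_1v_1+u_2v_2+u_3v_3)$, and identify $X$ with the component of $\{v\cdot v=1\}$ containing $(1,0,0,0)$. Write $S_l$ for $\sin l$, $l$, $\sinh l$ and $C_l$ for $\cos l$, $1$, $\cosh l$, according as $\kappa=1,0,-1$. The orientation of an ordered quadruple $v$ of points is the sign of its determinant. Let $\ind{v}$ be this sign times the indicator function of the tetrahedron spanned by $v$, and put $\ind v=0$ if $v$ is coplanar. Congruences of quadruples respect the order, and \emph{proper} means orientation preserving. Functions that agree almost everywhere are identified.

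\begin{defn}
A \emph{move} is a function $\chi_\Omega-\chi_{\Omega'}$, where $\Omega$ and $\Omega'$ are congruent compact convex polyhedra with at most five faces. A \emph{lune} is an intersection of two hemispheres of $\Sph$, possibly equal. We write $f\equiv f'$ if $f-f'$ is a sum of moves and, when $X=\Sph$, of terms $\pm\chi_L$ with $L$ a lune.
\end{defn}

Every use of $\equiv$ below involves a number of terms bounded by an absolute constant.

Given quadruples $p,q$ and $I\subset\{1,2,3,4\}$, let $(p,q)_I$ be the quadruple whose $r$th entry is $q_r$ for $r\in I$ and $p_r$ otherwise. The chain $\sum_I(-1)^{|I|}(p,q)_I$ is a cycle, the boundary of a cross-polytope. In $\Sph$, assume that each of its triangles lies in an open hemisphere. Then
\begin{equation}\label{e:cycle}
\sum_I(-1)^{|I|}\ind{(p,q)_I}\equiv 0,
\end{equation}
and no moves are needed. Indeed, if all sixteen quadruples are nondegenerate, the jumps of the sum across the triangles cancel, so the sum is constant. The boundary of a coplanar quadruple is a $2$-cycle in a plane. As a polyhedral chain it is zero or, in $\Sph$, a bounded multiple of the boundary of a hemisphere. So the sum vanishes in $\Euc$ and $\Hyp$, and is a combination of boundedly many hemispheres in $\Sph$.

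Let $v$ be a nondegenerate quadruple, and let $I=\{u<u'\}$ have complement $\{r<r'\}$. We denote by $\angle_I(v)\in\mathbb{R}/2\pi\Z$ the angle of the right-handed rotation about the directed line $v_uv_{u'}$ that takes the half-plane of $v_r$ to that of $v_{r'}$. This is the dihedral angle at the edge $I$, up to a sign that depends only on $I$ and the orientation of $v$. Two quadruples are \emph{balanced at $I$} if their edges $I$ have equal lengths and their angles $\angle_I$ add up to a multiple of $\pi$.

The first relation concerns the mutually inscribed tetrahedra of M\"obius \cite{Mobius}. We call $(p,q)$ a \emph{M\"obius pair} if $(p,q)_I$ is coplanar for $|I|$ odd and nondegenerate for $|I|=2$. The quadruple $p$ may be degenerate, but in $\Sph$ it must lie in an open hemisphere.

\begin{lem}\label{l:mobius}
Let $(p,q)$ be a M\"obius pair in which some face of $q$ is a nondegenerate triangle. Then $q$ is nondegenerate, $q$ and $(p,q)_I$ are balanced at $I$ whenever $|I|=2$, and, without any moves,
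\[
\ind p+\ind q+\sum_{|I|=2}\ind{(p,q)_I}\equiv0 .
\]
\end{lem}

\begin{proof}
The point $p_r$ and the three points $q_u$, $u\ne r$, span a plane $\Sigma_r$. If $I$ has complement $\{r,r'\}$, then $\Sigma_r\ni p_r$ and $\Sigma_{r'}\ni p_{r'}$ are the two face planes of $(p,q)_I$ at the edge $I$, so they meet exactly in the line of that edge. Suppose that $q_2q_3q_4$ is nondegenerate. If $q_1$ were in $\Sigma_1$, it would lie on $\Sigma_1\cap\Sigma_r$ for $r=2,3,4$, that is, on all three side lines of this triangle. Hence $q$ is nondegenerate. Its face planes at the edge $I$ are $\Sigma_{r'}\ni q_r$ and $\Sigma_r\ni q_{r'}$, the same two planes in the opposite order, which gives the balance. The last assertion is \eqref{e:cycle}.
\end{proof}

The second relation comes from folding the cross-polytope. Balance plays the role of Kawasaki's angle condition in flat origami \cite{Hull}, one dimension higher.

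\begin{lem}\label{l:fold}
Let $D_1,\dots,D_4$ be nondegenerate quadruples with the following properties.
\begin{enumerate}
\item[(i)] For $r\neq r'$, the quadruples $D_r$ and $D_{r'}$ are balanced at $\{r,r'\}$ and at its complement.
\item[(ii)] There is a nondegenerate quadruple $w$ such that, for each $r$, deleting the $r$th entry from $w$ and from $D_r$ leaves congruent triples.
\item[(iii)] Exactly two of the $D_r$ are positively oriented.
\end{enumerate}
Then $2\sum_r\ind{D_r}\equiv0$, using at most $28$ moves.
\end{lem}

\begin{proof}
Apply a proper isometry to $D_r$ so that it becomes $w$ with $w_r$ replaced by a point $z_r$. Let $\tilde z_r$ be the mirror image of $z_r$ in the face of $w$ opposite $w_r$. Put $w_I=(w,z)_I$ and $\tilde w_I=(w,\tilde z)_I$.

\emph{Step 1: comparing $w_I$ with $\tilde w_I$.} Let $\xi_r$ be the linear form on $\mathbb{R}^4$ that takes the value $S_l$ on points at signed distance $l$ from the face opposite $w_r$, with $\xi_r(w_r)>0$. Let $G$ be the Gram matrix of the inward unit normals of $w$. Its proper principal submatrices are positive definite, since any three faces meet at a vertex. Put $M_{ru}=\xi_u(z_r)/\xi_r(z_r)$.

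Fix $r\ne r'$, and use a polar angle $\vartheta$ about the complementary edge, with $w_r$ at angle $0$ and $w_{r'}$ at angle $\gamma\in(0,\pi)$. Then $\xi_r:\xi_{r'}=\sin(\gamma-\vartheta):\sin\vartheta$. If $z_r$ is at angle $\gamma-\theta$, then by (i) the point $z_{r'}$ is at angle $-\theta+j\pi$ for some $j\in\Z$. Therefore
\[
M_{rr'}+M_{r'r}=\frac{\sin(\gamma-\theta)-\sin(\gamma+\theta)}{\sin\theta}=-2\cos\gamma=2G_{rr'} .
\]
Thus $M+M^{T}=2G$, and the principal minors of $M$ of size at most $3$ are positive.

The points $\tilde z_r$ and $\tilde z_{r'}$ are at angles $\gamma+\theta$ and $\theta-j\pi$, so they are the images of $z_r$ and $z_{r'}$ under one rotation about the edge. It follows that $w_I$ and $\tilde w_I$ have the same edge lengths for every $I$. The reflection formula gives
\[
\xi_u(z_r)=\xi_r(z_r)M_{ru},\qquad \xi_u(\tilde z_r)=\xi_u(z_r)-2\xi_r(z_r)G_{ru}=-\xi_r(z_r)M_{ur}.
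\]
Now take determinants. For $|I|\le3$, the orientation of $w_I$ is that of $w$ times the sign of $\prod_{r\in I}\xi_r(z_r)$, and the orientation of $\tilde w_I$ is $(-1)^{|I|}$ times that of $w_I$.

\emph{Step 2: the opposite tetrahedra.} Let $O_r=w_{\{1,2,3,4\}\setminus\{r\}}$. By (iii) and Step 1, $O_r$ has the orientation of $D_r$. Fix $u\neq r$. The four quadruples $w_I$ with $u\in I$ and $r\notin I$ share the edge $w_rz_u$, and the sum $\sum(-1)^{|I|}\angle_{\{r,u\}}(w_I)$ over them telescopes to zero. The same holds for the $\tilde w_I$, whose angles are $(-1)^{|I|}\angle_{\{r,u\}}(w_I)$. Subtracting the two equations shows that $O_r$ and $D_u$ are balanced at $\{r,u\}$.

By (i), the quadruples $O_r$ and $D_r$ therefore have the same length at this edge and the same angle modulo $\pi$. As they are equally oriented, their dihedral angles there are equal. This holds for all three edges at the $r$th vertex, so $O_r$ is properly congruent to $D_r$.

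\emph{Step 3: halving the cycle.} By Step 2, $|z_uz_r|=|w_uw_r|$ for all $u,r$. So there is an isometry $h$ with $hw_r=z_r$ for all $r$. By (i), the distance from $hz_r$ to $z_u$ is $|z_rw_u|=|w_rz_u|$ for every $u$, and hence $hz_r=w_r$. Thus $h$ is an involution that exchanges $w_I$ with the complementary quadruple. It is proper, since it takes $D_r$ to $O_r$, and it is not the identity, by (iii).

Let $f=\sum_{I\not\ni1}(-1)^{|I|}\ind{w_I}$. All sixteen $w_I$ are nondegenerate, so the sum in \eqref{e:cycle}, which is $f+f\circ h$, is a constant $c_0$. It is zero unless $X=\Sph$. Let $U$ be a half-space bounded by the perpendicular bisector of two distinct points exchanged by $h$. Then $hU$ is the opposite half-space, and
\[
f=f\chi_U-(f\chi_U)\circ h+c_0\chi_{hU}\equiv0,
\]
using $8$ moves. The mirror images of the $D_r$ also satisfy (i)--(iii), so the function $\tilde f$ formed from the $\tilde w_I$ satisfies $\tilde f\equiv0$, using $8$ more. In $\tilde f-f$ the terms with $|I|$ even cancel after $4$ moves. The eight terms with $|I|$ odd become $2\sum_r\ind{D_r}$ after $8$ moves.
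\end{proof}

\section{Four M\"obius pairs attached to a Regge symmetry}\label{s:construction}

\subsection{The basic setup}\label{s:setup}

We take the following metric facts from the literature.

\begin{thm}[{\cite[Theorem 1.1]{AI}}]\label{t:AI}
For every tetrahedron $T$ in $X$, the tetrahedron $R(T)$ exists. It has the same volume as $T$, and the same dihedral angles at the edges $x$ and $y$. If $\theta_a,\dots,\theta_d$ are the dihedral angles of $T$ at $a,\dots,d$ and $\sigma$ is half their sum, then the corresponding angles of $R(T)$ are $\sigma-\theta_a,\dots,\sigma-\theta_d$.
\end{thm}

Put
\[
m=\frac{a-b-c+d}2,\qquad n=\frac{a+b-c-d}2,\qquad t=\frac{a-b+c-d}2,
\]
and define $\mu,\nu,\tau$ by the same formulas from $\theta_a,\dots,\theta_d$. Then
\begin{equation}\label{e:sums}
\begin{aligned}
a+b&=s+n,& c+d&=s-n,& a-b&=m+t,& d-c&=m-t,\\
a+d&=s+m,& b+c&=s-m,& a-d&=n+t,& b-c&=n-t,\\
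a+c&=s+t,& b+d&=s-t,& a-c&=m+n,& d-b&=m-n.
\end{aligned}
\end{equation}
The triangle inequalities give $|m|<x$ and $|n|<y$.

The map $R$ fixes $x,y,s$ and negates $m,n,t$. Exchanging $F$ with $F'$ negates $m$ and $t$, and exchanging $K$ with $K'$ negates $n$ and $t$. The numbers $\mu,\nu,\tau$ follow the same rules. The relabeling $(K,K',F,F')$, which we call the \emph{transpose}, exchanges $x$ with $y$ and $m$ with $n$.

For signs $i,j,k$, let $T_{ijk}$ be the tetrahedron with parameters $(x,y,s,im,jn,kt)$ and orientation $k$. It is defined up to proper isometry. It is a relabeled copy of $T$ if $ijk=+$, and of $R(T)$ if $ijk=-$. Its edge $FK$ has
\begin{equation}\label{e:edge}
\text{length }\ \tfrac12(s+im+jn+kt)\quad\text{and dihedral angle }\ \tfrac12(\sigma+i\mu+j\nu+k\tau).
\end{equation}

The tetrahedra $T_{ijk}$ and $T_{i,-j,k}$ can be placed so that they share $F$ and $F'$, and so that their corresponding faces along $FF'$ lie in the same half-planes. We call this the \emph{$x$-position}. Up to a reflection, it is the configuration to which Ivory's lemma is applied in \cite{AI}. Transposing gives the \emph{$y$-position} of $T_{ijk}$ and $T_{-i,j,k}$.

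We write $\bar T=(F,F',\bar K,\bar K')$ for the partner of $T$ in $x$-position. It is a copy of $R(T)$ with edge lengths $a-n$, $b-n$, $c+n$, $d+n$, and a bar marks any object constructed from it. For the rest of this section we assume that
\begin{equation}\label{e:assume}
mn\neq0,\qquad\text{and}\qquad x,y\le\pi/2\ \text{ if } X=\Sph .
\end{equation}

\subsection{A point in each face plane}\label{s:points}

For vectors $v_1,\dots,v_r$ put $\|v_1\wedge\dots\wedge v_r\|^2=\kappa^{1-r}\det(v_i\cdot v_j)$. This is a polynomial in $\kappa$, so it also makes sense for $\kappa=0$. For points $o,p,q$ of $X$ we have $\|p\wedge q\|=S_{|pq|}$ and $\|p\wedge q\wedge o\|=S_{|pq|}S_l$, where $l$ is the distance from $o$ to the line $pq$.

Let $H_x=(C_nC_x-C_s)/\kappa$, read as $(s^2-n^2-x^2)/2$ when $\kappa=0$. The two faces at $FF'$ are nondegenerate triangles, so
\begin{equation}\label{e:H}
H_x\pm S_nS_x=2\,S_{(s\mp n+x)/2}\,S_{(s\pm n-x)/2}>0 .
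\end{equation}
Hence there is a unique real number $Q$ with
\begin{equation}\label{e:Q}
S_n(Q^2+S_x^2)=2QH_x,\qquad E_x:=Q^2-S_x^2>0 .
\end{equation}
It has the sign of $n$, and is negated when $n$ is. We denote the transposes of $H_x,Q,E_x$ by $H_y,P,E_y$, and put
\[
\ba=QK+S_bF+S_aF',\qquad \ba'=-QK'+S_cF+S_dF',\qquad \bb=PF+S_dK+S_aK' .
\]

\begin{lem}\label{l:A}
One of the triangles $FF'K$ and $FF'\bar K$ contains the other, and $FF'K$ is the larger one exactly when $n>0$. The bisectors of the angles $KF\bar K$ and $KF'\bar K$ meet at a point $A$ inside the larger triangle, and $A$ lies on neither of the lines $FK$, $F\bar K$. The vector $\ba$ is a multiple of $A$, by a factor with the sign of $n$. Moreover
\begin{equation}\label{e:lambda}
\bar\ba=-\lambda^{-1}\ba,\qquad \bar\ba'=-\lambda\,\ba',\qquad \|F\wedge\ba\|^2=\lambda E_xS_aS_{a-n}
\end{equation}
for some $\lambda>0$.
\end{lem}

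\begin{proof}
Let $\beta$ and $\bar\beta$ be the angles of the two triangles at $F$. The triangles have the same base and the same difference $a-b$ of their other sides. As in \cite{AI} we use the half-angle formula, which together with \eqref{e:H} and \eqref{e:Q} gives
\[
\frac{\tan^2(\beta/2)}{\tan^2(\bar\beta/2)}=\frac{H_x+S_nS_x}{H_x-S_nS_x}=\Bigl(\frac{Q+S_x}{Q-S_x}\Bigr)^2 .
\]
So $\beta-\bar\beta$ has the sign of $n$. The same is true at $F'$, which proves the first two sentences.

With $\gamma=(\beta+\bar\beta)/2$, the last equation reads $Q\sin(\beta-\gamma)=S_x\sin\gamma$. Let $e$ and $e_K$ be the unit tangent vectors at $F$ pointing to $F'$ and $K$. Modulo $F$, the vector $\ba$ equals $S_a(Qe_K+S_xe)$, which is therefore parallel to the bisector at $F$. The same holds at $F'$, so $\ba$ is a multiple of $A$. So is $\bar\ba$, by symmetry. The signs of the factors are read from the coefficients $Q$ of $K$ and $-Q$ of $\bar K$.

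Thus $\ba=-\lambda\bar\ba$ with $\lambda=\|F\wedge F'\wedge K\|/\|F\wedge F'\wedge\bar K\|$. By Heron's formula,
\[
\lambda^2=\frac{S_{(s+n+x)/2}\,S_{(s+n-x)/2}}{S_{(s-n+x)/2}\,S_{(s-n-x)/2}} .
\]
Exchanging $K$ with $K'$ turns $\ba$ into $\ba'$ and inverts $\lambda$, which gives the second formula in \eqref{e:lambda}. Finally, comparing components perpendicular to $e$ shows that $\|F\wedge\ba\|=S_a|Q|\sin\beta/\sin\gamma$. Since $\sin\beta\sin\bar\beta=\sin^2\gamma-\sin^2(\beta-\gamma)$, we obtain $\|F\wedge\ba\|\,\|F\wedge\bar\ba\|=S_aS_{a-n}E_x$.
\end{proof}

Applying the lemma to the relabelings of $T$, we obtain points
\[
A,\ A',\ B,\ B'\quad\text{in the planes}\quad FF'K,\ FF'K',\ FKK',\ F'KK' .
\]
The vectors $\ba'$ and $\bb$ are multiples of $A'$ and $B$, by factors with the signs of $-n$ and $m$. Two tetrahedra in $x$-position share $A$ and $A'$, and two in $y$-position share $B$ and $B'$. The quadruples $(F,F',A,A')$, $(K,K',B,B')$ and $(F,K,A,B)$ are nondegenerate, because in each of them the last two points lie in different face planes through the first two, and off their line.

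Put
\[
\Pi_\pm=PQ-S_mS_n\pm S_sS_t .
\]
By \eqref{e:sums}, $S_aS_c-S_bS_d=S_sS_t-S_mS_n$. This gives the first of the following identities. The second is the first one for $\bar T$, rewritten using \eqref{e:lambda}:
\begin{equation}\label{e:plane}
\begin{aligned}
Q\bb&=S_d\,\ba-S_a\,\ba'+\Pi_+F,\\
Q\bar\bb&=\lambda^{-1}S_{d+n}\,\ba-\lambda S_{a-n}\,\ba'+\Pi_-F .
\end{aligned}
\end{equation}
In particular, $F,A,A',B,\bar B$ are coplanar. By relabeling, each vertex of $T$ is coplanar with the three new points on its adjacent face planes.

\subsection{Computation of the fifth tetrahedron}\label{s:fifth}

\begin{lem}\label{l:ineq}
Under the assumptions \eqref{e:assume}, $\ 0<\|\ba\wedge\ba'\|^2<E_x\Pi_+\Pi_-$.
\end{lem}

\begin{proof}
The first inequality holds because $(F,F',A,A')$ is nondegenerate. Let $\Delta=\det(F,F',K,K')^2$. We first show that
\begin{equation}\label{e:gram}
\|\ba\wedge\ba'\|^2=E_x\Gamma+\kappa Q^2\Delta,\qquad \Gamma=Q^2S_y^2-2QS_nH_y+S_m^2S_n^2-S_s^2S_t^2 .
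\end{equation}
It suffices to take $\kappa=1$. The calculation uses only addition formulas and \eqref{e:Q}, so the case $\kappa=-1$ follows on multiplying $Q$ and all lengths by $\sqrt{-1}$. The case $\kappa=0$ follows on scaling the lengths by $\varepsilon$, dividing by $\varepsilon^6$ and letting $\varepsilon\to0$.

Put $W_\pm=C_x-C_{s\pm n}$ and
\[
g=\frac{S_nE_x}{2Q},\qquad J=QC_n+S_nC_x,\qquad \zeta=C_x+\frac{2QC_n}{S_n},\qquad Y=JC_t-S_nC_m-QC_y .
\]
From these definitions, \eqref{e:H} and \eqref{e:Q}, we have
\begin{gather*}
H_x=QS_n-g,\qquad W_+W_-=g^2,\qquad J^2=Q^2+S_n^2+2QS_nC_s,\\
g\zeta=gC_x+E_xC_n,\qquad C_n-C_xC_s=C_nS_x^2+C_xH_x .
\end{gather*}
Expanding with the help of \eqref{e:sums}, we find
\begin{align*}
\ba\cdot\ba&=Q^2+1+2QS_{s+n}-C_xC_{s+n}+W_+C_{m+t}=W_+(\zeta+C_{m+t}),\\
\ba'\cdot\ba'&=W_-(\zeta+C_{m-t}),\\
\ba\cdot\ba'&=-Q^2C_y+(H_x-2QS_n)C_m+(C_n-C_xC_s)C_t=QY-g(C_m+\zeta C_t).
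\end{align*}
Let $\bk$ and $\bk'$ be $S_x$ times the components of $K$ and $K'$ orthogonal to $F$ and $F'$. Their Gram determinant is $S_x^2\Delta$, and
\begin{gather*}
\bk\cdot\bk=W_+(C_{m+t}-C_x),\qquad \bk'\cdot\bk'=W_-(C_{m-t}-C_x),\\
\bk\cdot\bk'=S_x^2C_y+H_xC_m-(C_n-C_xC_s)C_t=g(C_m-C_xC_t)-S_x^2Y/Q .
\end{gather*}
Now use the identity $(z+C_{m+t})(z+C_{m-t})-(C_m+zC_t)^2=(z^2-1)S_t^2$ with $z=\zeta$ and with $z=-C_x$. It gives
\begin{align*}
\|\ba\wedge\ba'\|^2&=g^2(\zeta^2-1)S_t^2+2gQY(C_m+\zeta C_t)-Q^2Y^2,\\
Q^2\Delta&=-g^2Q^2S_t^2+2gQY(C_m-C_xC_t)-S_x^2Y^2 .
\end{align*}
Here $gQ(\zeta+C_x)=E_xJ$. Also, since $g+C_xC_n=QS_n+C_s$,
\[
g^2(\zeta^2-1+Q^2)=E_x\bigl[(g+C_xC_n)^2+(Q^2-1)C_n^2\bigr]=E_x(J^2-S_s^2).
\]
Subtracting, we get
\[
\|\ba\wedge\ba'\|^2-Q^2\Delta=E_x\bigl[J^2-(QC_y+S_nC_m)^2-S_s^2S_t^2\bigr]=E_x\Gamma,
\]
which is \eqref{e:gram}.

We return to general $\kappa$. The transpose of \eqref{e:Q} gives $\Pi_+\Pi_--\Gamma=Q^2E_y\bigl(1-S_mS_n/(PQ)\bigr)$, and therefore
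\begin{equation}\label{e:key}
E_x\Pi_+\Pi_--\|\ba\wedge\ba'\|^2=Q^2\Bigl[E_xE_y\Bigl(1-\frac{S_mS_n}{PQ}\Bigr)-\kappa\Delta\Bigr].
\end{equation}
Put $u=|S_m|/S_x$ and $v=|S_n|/S_y$. By \eqref{e:assume} and the inequalities $|m|<x$, $|n|<y$, both lie in $(0,1)$. Moreover $0<S_mS_n/(PQ)<uv$. So \eqref{e:key} is positive if $\kappa\le0$.

Let $\kappa=1$. The numbers $C_{m\pm t}-C_x$ are positive, and their average is $C_mC_t-C_x\le C_m-C_x$. Since $C_x\ge0$,
\[
S_x^2\Delta\le(\bk\cdot\bk)(\bk'\cdot\bk')\le g^2(C_m-C_x)^2\le g^2(C_m^2-C_x^2)=g^2S_x^2(1-u^2).
\]
Taking the geometric mean of this bound on $\Delta$ and its transpose, we obtain
\[
\Delta\le E_xE_y\,\frac{S_mS_n}{4PQ}\sqrt{(1-u^2)(1-v^2)}\le\frac14E_xE_y(1-uv).
\]
So \eqref{e:key} is positive in this case too.
\end{proof}

Let $B^\circ$ be the image of $\bar B$ under the half-turn about the line $FA$.

\begin{lem}\label{l:fifth}
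Suppose that $n>0$, with $m$ of either sign. Then the line $FB$ passes through the interior of the angle $AFA'$, and $B,\bar B$ lie strictly on one side of the line $AA'$ in the plane $FAA'$. Some rotation about $AA'$ takes $\bar B$ to a point $\tilde B$ such that $(A,A',B,\tilde B)$ is nondegenerate and $|B\tilde B|=|BB^\circ|$.
\end{lem}

\begin{proof}
The vectors $\ba$ and $-\ba'$ are positive multiples of $A$ and $A'$. The vectors $\bb$ and $\bar\bb$ are multiples of $B$ and $\bar B$ by factors of the same sign, and $\Pi_+\Pi_->0$ by Lemma~\ref{l:ineq}. So \eqref{e:plane} gives the first assertion. It also shows that $B$ and $\bar B$ lie on one side of the line $FA$.

For two points put $\rho(p,q)=2S_{|pq|/2}^2$. Suppose that $p$ and $q$ lie in a half-plane, at distances $l$ and $l'$ from its boundary line. Rotating $q$ about this line through an angle $\omega$ increases $\rho(p,q)$ by $2S_lS_{l'}\sin^2(\omega/2)$. Let
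\[
V=\frac{2\,\|F\wedge\ba\wedge\ba'\|^2}{Q^2\,\|\bb\|\,\|\bar\bb\|}>0 .
\]
By \eqref{e:plane} and \eqref{e:lambda}, the half-turn about $FA$ increases $\rho(B,\bar B)$ by
\[
\frac{\lambda S_aS_{a-n}}{\|F\wedge\ba\|^2}\,V=\frac{V}{E_x}.
\]
By \eqref{e:plane} again, the rotation through $\omega$ about $AA'$ increases it by $V\,\Pi_+\Pi_-\sin^2(\omega/2)/\|\ba\wedge\ba'\|^2$. The two increments agree when
\[
\sin^2\frac\omega2=\frac{\|\ba\wedge\ba'\|^2}{E_x\Pi_+\Pi_-}.
\]
By Lemma~\ref{l:ineq} there is a solution with $0<\omega<\pi$.
\end{proof}

\subsection{Lining up the edges}\label{s:line}

Assume now that $m,n>0$, and fix a sign $k$. Take a directed line with arc length coordinate $\ell$ and a polar angle $\vartheta$ about it. Choose the sense of $\vartheta$ as follows: if a tetrahedron of orientation $k$ has its directed edge $FK$ along the line, then $\vartheta$ increases through the tetrahedron from the face $FKF'$ to the face $FKK'$. The two values of $k$ give opposite senses.

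Let $\epsilon_{ij}=0$ if $i=j$, and $\epsilon_{ij}=\pi$ otherwise. By \eqref{e:edge} we can place the four tetrahedra $T_{ijk}$ with
\begin{equation}\label{e:place}
\begin{aligned}
&F\text{ at }\ell=-\tfrac12im,&&\text{the face }FKF'\text{ at }\vartheta=-\tfrac12i\mu+\epsilon_{ij},\\
&K\text{ at }\ell=\tfrac12(s+jn+kt),\qquad&&\text{the face }FKK'\text{ at }\vartheta=\tfrac12(\sigma+j\nu+k\tau)+\epsilon_{ij}.
\end{aligned}
\end{equation}

Then $T_{i+k}$ and $T_{i-k}$ share the vertex $F$ and the ray $FK$, and their faces $FKF'$ lie in opposite half-planes. The same relative position is obtained by putting them in $x$-position and giving one of them a half-turn about the bisector $FA$. This half-turn fixes $A$ and preserves the plane $FAA'$. Hence the two tetrahedra share the point $A$, and by \eqref{e:plane} their two points $B$ are coplanar with $F$ and $A$. The transposed statements hold for $T_{+jk}$ and $T_{-jk}$.

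For $k=+$, the points $F,K,A,B$ of $T_{ij+}$ may therefore be named $F_i,K_j,A_i,B_j$, and
\begin{equation}\label{e:coplanar}
(F_i,A_i,B_+,B_-)\quad\text{and}\quad(K_j,B_j,A_+,A_-)\quad\text{are coplanar.}
\end{equation}
For $k=-$ we write $F_i^*,K_j^*,A_i^*,B_j^*$, and the same is true of them. In either case both points $F$ precede both points $K$ on the line, so these four points lie on the longest of the four edges.

\begin{lem}\label{l:line}
There are proper congruences of nondegenerate quadruples
\[
(F_+,F_-,B_+,B_-)\cong(F_+^*,F_-^*,B_-^*,B_+^*),\qquad (A_+,A_-,K_+,K_-)\cong(A_-^*,A_+^*,K_+^*,K_-^*).
\]
\end{lem}

\begin{proof}
Exchanging $K$ with $K'$ turns $T_{i,j,+}$ into $T_{i,-j,-}$ and keeps $F$ and $B$. So $|F_iB_j|=|F_i^*B_{-j}^*|$. Also $|F_+F_-|=|F_+^*F_-^*|=m$. By Lemma~\ref{l:A}, the point $B$ of $T_{+jk}$ lies inside its face $FKK'$. So \eqref{e:place} gives
\[
\vartheta(B_+)-\vartheta(B_-)=\vartheta(B_+^*)-\vartheta(B_-^*)=\nu-\pi .
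\]
The two polar angles have opposite senses, and the first congruence follows.

For nondegeneracy we need $\nu\notin\pi\Z$. The dihedral angles of $T$ and $\bar T$ at the three edges through $F$ differ by $0$, $\nu$ and $-\nu$, so $|\nu|<\pi$. If $\nu$ were $0$, the two trihedral angles at $F$ would be congruent, whereas $\beta\neq\bar\beta$ in the proof of Lemma~\ref{l:A}. The second congruence is proved in the same way, with $\vartheta(A_+)-\vartheta(A_-)=-\mu-\pi$.
\end{proof}

\section{Assembling the scissors congruence}\label{s:proof}

We continue to assume \eqref{e:assume} and $m,n>0$, and take $T=T_{+++}$, so that $\bar T=T_{+-+}$. Define quadruples $p^r$ and $D_r$ by
\[
\begin{aligned}
p^1&=(F_+^*,F_-^*,K_+^*,K_-^*),&\qquad D_1&=(A_-^*,A_+^*,B_-^*,B_+^*),\\
p^2&=(F_-,F_+,K_-,K_+),& D_2&=(A_+,A_-,B_+,B_-),\\
p^3&=(\bar K',\bar K,F,F'),& D_3&=(A,A',\bar B',\bar B),\\
p^4&=(K',K,F',F),& D_4&=(A,A',B,B').
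\end{aligned}
\]
Then $\ind{p^4}=\chi_T$, $\ind{p^3}=-\chi_{\bar T}$ and $\ind{p^1}=\ind{p^2}=0$.

The table below lists the $24$ quadruples $(p^r,D_r)_I$ with $|I|=2$. In each row, \emph{the two quadruples become properly congruent once the two entries outside $I$ are exchanged in one of them}. Where the last column names a single $T_{ijk}$, both quadruples consist of the points $F,K,A,B$ of that tetrahedron. They are seen once in \eqref{e:place}, and once in a relabeling of $T$ or $\bar T$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|l|l|l}
r,r'&I&(p^r,D_r)_I&(p^{r'},D_{r'})_I&\text{reason}\\ \hline
1,2&12&(A_-^*,A_+^*,K_+^*,K_-^*)&(A_+,A_-,K_-,K_+)&\text{Lemma~\ref{l:line}}\\
&34&(F_+^*,F_-^*,B_-^*,B_+^*)&(F_-,F_+,B_+,B_-)&\text{Lemma~\ref{l:line}}\\ \hline
1,3&13&(A_-^*,F_-^*,B_-^*,K_-^*)&(A,\bar K,\bar B',F')&T_{---}\\
&24&(F_+^*,A_+^*,K_+^*,B_+^*)&(\bar K',A',F,\bar B)&T_{++-}\\ \hline
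1,4&14&(A_-^*,F_-^*,K_+^*,B_+^*)&(A,K,F',B')&T_{-+-}\\
&23&(F_+^*,A_+^*,B_-^*,K_-^*)&(K',A',B,F)&T_{+--}\\ \hline
2,3&23&(F_-,A_-,B_+,K_+)&(\bar K',A',\bar B',F')&T_{-++}\\
&14&(A_+,F_+,K_-,B_-)&(A,\bar K,F,\bar B)&T_{+-+}\\ \hline
2,4&24&(F_-,A_-,K_-,B_-)&(K',A',F',B')&T_{--+}\\
&13&(A_+,F_+,B_+,K_+)&(A,K,B,F)&T_{+++}\\ \hline
3,4&34&(\bar K',\bar K,\bar B',\bar B)&(K',K,B,B')&y\text{-position of }T_{-++},\,T\\
&12&(A,A',F,F')&(A,A',F',F)&x\text{-position of }\bar T,\,T
\end{array}
\]

\begin{lem}\label{l:four}
The quadruples $D_r$ satisfy the hypotheses of Lemma~\ref{l:fold}, and
\[
\chi_T-\chi_{\bar T}+\sum_{r=1}^4\ind{D_r}\equiv0,
\]
using at most $12$ moves.
\end{lem}

\begin{proof}
The quadruples in the table are nondegenerate, by \S\ref{s:points} and Lemma~\ref{l:line}. The quadruples $(p^r,D_r)_I$ with $|I|$ odd are coplanar. For $r=3,4$ this was shown in \S\ref{s:points}. For $r=1,2$ it follows from \eqref{e:coplanar} and the collinearity of $p^r$. So each $(p^r,D_r)$ is a M\"obius pair.

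For (ii), take $w=(A,A',B,\tilde B)$ from Lemma~\ref{l:fifth}. The condition is clear for $r=3,4$. By \S\ref{s:line}, the triple $(A_+,B_+,B_-)$ is congruent to $(A,B,B^\circ)$, hence to $(A,B,\tilde B)$. This is the condition for $r=2$. For $r=1$, the table gives
\[
|A_+^*B_-^*|=|A'B|,\qquad |A_+^*B_+^*|=|A'\bar B|=|A'\tilde B|,\qquad |B_-^*B_+^*|=|B_+B_-|=|B\tilde B| .
\]

In particular each $D_r$ has a nondegenerate face, so Lemma~\ref{l:mobius} applies to all four pairs. Add the four relations. The two terms in each row of the table together form one move, and the stated formula follows. The two quadruples in a row are balanced at $I$, and by Lemma~\ref{l:mobius} they are balanced at $I$ with $D_r$ and $D_{r'}$ respectively. Hence $D_r$ and $D_{r'}$ are balanced at $I$, which is (i).

It remains to prove (iii). Apply Lemma~\ref{l:fifth} to $T$ and to its relabeling $(F',F,K,K')$. It shows that $B,\bar B$ lie in one half-plane bounded by $AA'$, and that so do $B',\bar B'$. Therefore $D_3$ and $D_4$ have opposite orientations.

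Next, move the starred configuration by the first congruence of Lemma~\ref{l:line}, so that $F_i^*=F_i$ and $D_1=(A_-^*,A_+^*,B_+,B_-)$. By \eqref{e:coplanar}, both $A_i$ and $A_i^*$ lie in the plane $F_iB_+B_-$. We claim that they lie on the same side of the line $B_+B_-$.

Take $i=+$. The triangles $F_+A_+B_+$ and $F_+A_+^*B_+$ are congruent to $FAB$ and $FA'B$. One of the two rays from $F$ along the line $FB$ lies inside the angle $AFA'$. Applying the triangle inequality for directions at $F_+$ to the corresponding ray gives $\angle A_+F_+A_+^*\le\angle AFA'$. Hence $|A_+A_+^*|\le|AA'|$. On the other hand, the triangles $A_+B_+B_-$ and $A_+^*B_+B_-$ are congruent to the two faces of $w$ at the edge $B\tilde B$. If they lay on opposite sides of $B_+B_-$, they would be these two faces with their dihedral angle opened to $\pi$. We would then have $|A_+A_+^*|>|AA'|$, a contradiction.

For $i=-$ the same argument applies with $T_{-++}$ in place of $T$, since Lemma~\ref{l:fifth} allows $m$ to be negative. This proves the claim. So $D_1$ has the orientation of $(A_-,A_+,B_+,B_-)$, which is opposite to that of $D_2$.
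\end{proof}

We can now state and prove the main result.

\begin{thm}\label{t:main}
There is an absolute constant $N$ such that, for every tetrahedron $T$ in $\Sph$, $\Euc$ or $\Hyp$, the function $2\chi_T-2\chi_{R(T)}$ is a sum of at most $N$ moves. In $\Euc$ and $\Hyp$ one can take $N=54$.
\end{thm}

\begin{proof}
We first show that $2\chi_T\equiv2\chi_{R(T)}$, assuming for the moment that $x,y\le\pi/2$ if $X=\Sph$. If $mn=0$, then $R(T)$ is congruent to a relabeling of $T$. Otherwise we may relabel so that $m,n>0$, and orient $X$ so that $T$ is positive. Lemmas~\ref{l:four} and~\ref{l:fold} give $2\chi_T\equiv2\chi_{\bar T}$ with $2\cdot12+28$ moves. Two more moves carry the two copies of $\bar T$ to any given position of $R(T)$. This proves the theorem in $\Euc$ and $\Hyp$.

Now let $T$ be any spherical tetrahedron, and let $T^\dagger=(F,-F',K,K')$. This replaces $x,b,c$ by $\pi-x,\pi-b,\pi-c$ and keeps $y,a,d$. The parameter $t$ of $T^\dagger$ is the parameter $n$ of $T$. The tetrahedron $\bar T^\dagger=(F,-F',\bar K,\bar K')$ has edge lengths
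\[
a-n,\qquad \pi-b+n,\qquad \pi-c-n,\qquad d+n .
\]
So it is obtained from $T^\dagger$ by negating that parameter, and is a relabeled copy of $R(T^\dagger)$.

The tetrahedra $T$ and $T^\dagger$ tile the intersection of three hemispheres. Let $\chi_1,\chi_2,\chi_3$ be the indicator functions of these hemispheres. As in Girard's formula for the area of a spherical triangle, the antipodal map gives
\[
2\chi_T+2\chi_{T^\dagger}\equiv\chi_1\chi_2\chi_3+(1-\chi_1)(1-\chi_2)(1-\chi_3)=1-\sum_i\chi_i+\sum_{i<j}\chi_i\chi_j\equiv0 .
\]
The same holds for $\bar T$. So the relation $2\chi_T\equiv2\chi_{R(T)}$ holds for $T$ if it holds for $T^\dagger$. Using this step and its transpose at most once each, we reduce to the case $x,y\le\pi/2$.

Thus in $\Sph$ the function $2\chi_T-2\chi_{R(T)}$ is a sum of boundedly many moves and of a function $\sum_i\chi_{L_i}-\sum_j\chi_{L_j'}$ involving boundedly many lunes. Moves have integral zero, and $T$ and $R(T)$ have equal volumes. So the angles of the $L_i$ and those of the $L_j'$ have the same sum. Lay the $L_i$ one after another around a fixed great circle, starting from a fixed half-plane, and do the same with the $L_j'$. This takes one move for each lune, and it makes the two sums equal.
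\end{proof}

\begin{rem}
Cut the identity of Theorem~\ref{t:main} along all the face planes that occur in it. This gives a dissection of $T\sqcup T\sqcup Z$ into $R(T)\sqcup R(T)\sqcup Z$ with boundedly many pieces, where $Z$ is the formal disjoint union of the polyhedra being moved. Without $Z$ there is no such bound. In $\Euc$ take $F=(-1,0,0)$, $F'=(1,0,0)$, $K=(0,\varepsilon,0)$ and $K'=(2,0,\varepsilon)$. As $\varepsilon\to0$, one face of $R(T)$ tends to an equilateral triangle of side $2$. Every piece of $T$ lies within $\varepsilon$ of a line, and so covers an area $O(\varepsilon)$ of that face.
\end{rem}

Let $\mathcal{P}(X)$ be the scissors congruence group of $X$. It is generated by the classes of polyhedra, subject to additivity under dissection and invariance under isometries. We need two known results. Zylev's theorem says that two polyhedra with the same class in $\mathcal{P}(X)$ are scissors congruent \cite[\S1.3]{Sah}; its proof is elementary. By work of B\"okstedt, Brun, Dupont, Parry, Sah and Suslin, the groups $\mathcal{P}(\Sph)$ and $\mathcal{P}(\Hyp)$ are uniquely divisible; see \cite[Theorem 1.6]{Neumann}.

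\begin{cor}\label{c:half}
Every tetrahedron $T$ in $\Sph$, $\Euc$ or $\Hyp$ is scissors congruent to $R(T)$.
\end{cor}

\begin{proof}
Theorem~\ref{t:main} gives $2[T]=2[R(T)]$ in $\mathcal{P}(X)$. In $\Sph$ and $\Hyp$, unique divisibility gives $[T]=[R(T)]$.

In $\Euc$, Euclid's dissection (\emph{Elements} XII.3) cuts $T$ into two half-size copies of $T$ and two triangular prisms, each with $3/8$ of the volume of $T$. Cut $R(T)$ in the same way. Theorem~\ref{t:main}, applied to the half-size copy of $T$, matches the two small tetrahedra in $T$ with the two in $R(T)$. Prisms of equal volume are scissors congruent by a classical explicit construction \cite{Boltianskii}. So again $[T]=[R(T)]$.

In all three cases, Zylev's theorem completes the proof.
\end{proof}

\begin{cor}
In each of the three geometries, an orbit of the Regge symmetries lies in a single scissors congruence class.
\end{cor}

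\begin{proof}
Relabeling does not change a tetrahedron, and Corollary~\ref{c:half} applies to each use of $R$.
\end{proof}

\section{Conclusion}\label{s:conclusion}

One step of the argument is not constructive: the division by two in $\Sph$ and $\Hyp$. Apart from the reduction to short edges on the sphere, the factor two enters only in Lemma~\ref{l:fold}, where the cross-polytope is compared with its folded image. A direct proof that $\sum_r\ind{D_r}\equiv0$ would therefore be the main step towards a fully elementary proof of Corollary~\ref{c:half} in the curved spaces. We do not know of one.

The two relations of \S\ref{s:warm} make no reference to the Regge symmetry, and they use neither ideal points nor similarities. It would be interesting to know which other identities in $\mathcal{P}(\Sph)$ follow from them. Whether volume and Dehn invariant determine scissors congruence in $\Sph$ and $\Hyp$ is a question that our construction does not address.

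\end{document}
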